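\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\ga{\gamma}\def\ep{\varepsilon}\def\pa{\partial}\def\R{\mathbb R}
\def\sA{\mathscr A}\def\SS{\mathcal S}\def\CC{\mathcal C}
\def\GG{\mathcal G}\def\TT{\mathcal T}\def\OO{\mathcal O}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{Amplitude bounds of sharp order for water waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider steady gravity waves of period $L$ and constant vorticity $\ga$ over a flat bed. We prove that every such wave has amplitude less than $\frac34L+\frac49\ga_+^2L^2/g$, whatever its slope, depth, flux or Bernoulli constant. We show that the order $\ga^2L^2/g$ is attained, so that there are waves arbitrarily tall compared with their period. On the bifurcation curve of Constantin, Strauss and Varvaruca, by contrast, the amplitude is bounded independently of $\ga$ and $g$, provided the depth stays away from zero. In the adverse case that curve either approaches stagnation at the crest or ends in a touching wave, and for large vorticity it does the latter.
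\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}

A steady water wave is a planar Euler flow under gravity that looks stationary to an observer moving with it. In that frame the fluid occupies a region $\Omega$ between the bed $\{Y=0\}$ and a free surface $\SS\subset\{Y>0\}$. We take $\SS$ to be a smooth simple curve of period $L=2\ell$, not necessarily a graph. If the vorticity is a constant $\ga$, the stream function, which is periodic and smooth up to the boundary, solves
\begin{equation}\label{stream}
\begin{aligned}
\Delta\Psi&=-\ga&&\text{in }\Omega,\\
\Psi&=-m&&\text{on }Y=0,\\
\Psi=0,\quad \pa_n\Psi&=-q&&\text{on }\SS,\qquad q=q(Y):=\sqrt{Q-2gY}>0 .
\end{aligned}
\end{equation}
Here $n$ is the outer normal, $g>0$ is gravity, $m$ is the flux and $Q$ is the Bernoulli constant. The sign of $\pa_n\Psi$ is a normalization, because $(\Psi,\ga,m)$ may be replaced by its negative. With this choice $\ga>0$ is called \emph{adverse} and $\ga\le0$ \emph{favorable}. Let $h$ and $H$ be the least and greatest heights on $\SS$, and put
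\[
\sA=H-h,\qquad a=q(h),\qquad b=q(H),\qquad\text{so that}\quad a^2-b^2=2g\sA .
\]
Our subject is the size of the amplitude $\sA$.

The best known large solutions come from the following theorem. The conformal depth $d$, the profile $\eta$ and the term \emph{monotone} are defined in Section~\ref{sec:ref}.

\begin{theorem}[{\cite[Theorem 5]{CSV1}}]\label{thm:CSV}
Fix $L=2\pi$, $g>0$, $d>0$, $\ga\in\R$ and $0<\alpha<1$. There is a curve $\CC=\{(m_s,Q_s,\eta_s):0\le s<s^*\}$, continuous in $\R^2\times C^{2,\alpha}$, that starts at a laminar flow and for $s>0$ consists of monotone waves of conformal depth $d$. Moreover, either
\begin{enumerate}
\item[(A1)] $s^*=\infty$ and $\min\{b_s,\ (1+|m_s|+Q_s+\|\eta_s\|_{C^{2,\alpha}})^{-1}\}\to0$ as $s\to\infty$, or
\item[(A2)] $s^*<\infty$ and the curve ends in a \emph{touching wave}, whose surface meets itself directly above the trough.
\end{enumerate}
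\end{theorem}

Haziot and Strauss \cite{HS} proved the first absolute bound on $\CC$ in the adverse case, namely $\sA<12\pi/\beta(\frac\pi2)<104$, where $\beta$ is the kernel of the periodic Hilbert transform. They require $\ga$ to be small, in terms not only of $g$ and $d$ but also of $Q$, $m$ and the unknown size of $\eta'$ or $\eta''$. Our first theorem needs none of these hypotheses. The wave need not lie on $\CC$, nor even be symmetric.

\begin{theorem}\label{thm:upper}
Every solution of \eqref{stream} satisfies, with $\ga_+=\max(\ga,0)$,
\begin{equation}\label{upper}
\sA\le\frac{\sqrt5}{3}\,L+\frac{225}{512}\,\frac{\ga_+^2L^2}{g}.
\end{equation}
In particular $\sA<4.7+17.4\,\ga_+^2/g$ when $L=2\pi$.
\end{theorem}

One would like to delete the last term and obtain an absolute bound for all $\ga$. This is impossible, and in fact the term has the right order.

\begin{theorem}\label{thm:tall}
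There are absolute constants $c_0,C_0>0$ such that, whenever $\ga>0$ and $\ga^2L\ge C_0g$, problem \eqref{stream} has a smooth monotone solution of period $L$ with
\[
\sA=c_0\,\frac{\ga^2L^2}{g}.
\]
\end{theorem}

This scale is suggested by the freely falling flow $\Psi=-\frac12\ga X^2-gY/\ga$ beneath the parabola $\Psi=0$, which reaches width $L$ at distance $\ga^2L^2/8g$ below its top. The waves of Theorem~\ref{thm:tall} are found by letting the depth vary. On $\CC$, where the depth is fixed, the amplitude behaves quite differently.

\begin{theorem}\label{thm:curve}
Let $\ga\ge0$.
\begin{enumerate}
\item[(i)] The quantities $m$ and $Q$ are bounded on $\CC$. Either $b_s\to0$ as $s\to\infty$, or $\CC$ ends in a touching wave.
\item[(ii)] If $\ga^2d\le g/16$, then $\sA<4d$ on $\CC$.
\item[(iii)] For each $d_0>0$ there is $\Gamma(d_0)$ such that, if $d\ge d_0$ and $\ga^2\ge\Gamma(d_0)g$, then $\sA<2\pi$ on $\CC$ and $\CC$ ends in a touching wave.
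\end{enumerate}
\end{theorem}

Together, \eqref{upper} and (iii) give
\[
\sA\le C(d_0)\quad\text{on }\CC,\qquad\text{for all }\ga\in\R,\ g>0,\ d\ge d_0 .
\]
The explicit bound of \cite{HS} assumes, among other things, that $\ga^2<g\beta(\frac\pi2)^2/(72\pi^2(\frac12+\frac1d))$. Since $\beta(\frac\pi2)\le1+\frac\pi{2d}$, this condition alone gives $\sA<5$ for $d\ge2$ by \eqref{upper}, and $\sA<4d$ for $d\le2$ by (ii). Both numbers are less than $12\pi/\beta(\frac\pi2)$.

Two questions remain open here. We do not find the best constant in front of $\ga^2L^2/g$, and we do not prove that $C(d_0)$ stays bounded as $d_0\to0$.

\subsection{History}

For favorable vorticity, the amplitude, flux and Bernoulli constant on $\CC$ were bounded in \cite{CSV2}. Further amplitude bounds, which tend to zero as $\ga\to-\infty$, appear in \cite{LWW,HS}. For adverse vorticity, apart from \cite{HS}, there are the bounds of Lokharu and Wheeler \cite{LW} for unidirectional waves with large $\ga$.

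Once the flow reverses, much larger waves appear. Dyachenko and Hur \cite{DH} computed profiles resembling a stack of as many as five rotating disks. Overhanging waves were constructed for small gravity by Hur and Wheeler \cite{HW}, in the periodic case with infinite depth, and by D\'avila, del Pino, Musso and Wheeler \cite{DPMW}, in the solitary case. We know of no earlier proof that $\sA/L$ is unbounded. It was conjectured in \cite{CSV1} that $\CC$ ends in a wave of greatest height or in a touching wave. Cadiot and Haziot \cite{CH} gave a computer-assisted proof that touching occurs for one set of parameters. Theorem~\ref{thm:curve}(i) gives the dichotomy for every $\ga\ge0$, although we do not study the singular limit as $b\to0$.

Several of our tools are borrowed. The conformal formulation and the nodal analysis come from \cite{CSV1}. Comparing that formulation at crest and trough is the method of \cite{CSV2,HS}, and splitting a singular integral according to the maximal slope is taken from \cite{HS}. Flow force functions were used in \cite{KLW}, and a related fixed point formulation in \cite{WW}. The stability inequality \eqref{stable} is a standard device for one-phase free boundaries \cite{CJK}. The function $E$ of Section~\ref{sec:large} imitates the Hopf differential of a surface of constant mean curvature; the analogy with such surfaces also guides \cite{DPMW}.

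\subsection{Outline}

Section~\ref{sec:ref} collects identities and a regularity lemma. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} by a single use of Green's formula. Section~\ref{sec:curve} treats the curve $\CC$. In Section~\ref{sec:tall} we construct tall waves by global bifurcation in the depth, excluding every outcome except that the crest speed falls to half the trough speed.

\section{Reformulation}\label{sec:ref}

\subsection{The physical plane}

Write $\mu=-m$ and $(u,v)=(\Psi_Y,-\Psi_X)$. The function $w=u+\ga Y-iv$ is holomorphic in $X+iY$. On the bed $v=0$ and $u_Y=-\ga$, so the maximum principle gives
\begin{equation}\label{grad}
|v|\le a,\qquad\text{and, if $\ga\ge0$,}\quad -a\le u\le a+\ga(H-Y).
\end{equation}
The pressure $P=\frac12(q^2-|\nabla\Psi|^2)-\ga\Psi$ vanishes on $\SS$, and Euler's equations read
\begin{equation}\label{euler}
(P+u^2)_X+(uv)_Y=0,\qquad (uv)_X+(P+v^2)_Y=-g .
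\end{equation}
Hence there is a periodic function $\Phi$ with $\nabla\Phi=(-uv,P+u^2)$. It is constant on each boundary component, and we normalize it by $\Phi=0$ on $\SS$. Its value on the bed is $-F$, where $F$ is the flow force. By \eqref{euler}, $\Delta\Phi=-g-2\ga u$.

Parametrize $\SS$ by arclength $s$, with tangent $(\cos\theta,-\sin\theta)$, normal $n=(\sin\theta,\cos\theta)$ and curvature $\kappa=\theta_s$. On $\SS$ we have $u=-q\cos\theta$, $v=q\sin\theta$ and $q_s=g\sin\theta/q$. The Cauchy--Riemann equations $\pa_nv=-\pa_s(u+\ga Y)$ and $\pa_n(u+\ga Y)=\pa_sv$ then give
\begin{equation}\label{robin}
\pa_nv=\sigma v,\qquad \pa_nu=\sigma u+\frac gq,\qquad\text{where}\quad \sigma=\frac\ga q+\frac{g\cos\theta}{q^2}-\kappa .
\end{equation}

Suppose that the wave is even in $X$, and that an arc $\SS^+$ of the surface runs through $0<X<\ell$ from the crest $(0,H)$ to the trough $(\ell,h)$, with $\theta=0$ at both ends. We call the wave \emph{monotone} if $0<\theta<\pi$ in the interior of $\SS^+$. Overhangs are allowed. Let $\Omega^+=\Omega\cap\{0<X<\ell\}$. Its vertical sides are the \emph{crest line} and the \emph{trough line}. For a monotone wave, the section of $\Omega^+$ at height $Y\in[h,H)$ is an interval $0<X<W(Y)$.

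\begin{lemma}\label{lem:nodal}
If such a wave is not laminar and $0\le\theta\le\pi$ on $\SS^+$, then it is monotone, with $\kappa>0$ at the crest and $\kappa<0$ at the trough. Moreover $v>0$ in $\Omega^+$, and
\begin{equation}\label{signs}
u_X<0\text{ on the bed},\quad u_Y>-\ga\text{ on the crest line},\quad u_Y<-\ga\text{ on the trough line},
\end{equation}
away from the corners of $\Omega^+$. Every Lipschitz function $\varphi$ that vanishes on these three sides satisfies
\begin{equation}\label{stable}
\int_{\SS^+}\sigma\varphi^2\,ds\le\iint_{\Omega^+}|\nabla\varphi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The harmonic function $v$ vanishes on the three sides and is nonnegative, but not identically zero, on $\SS^+$. So $v>0$ in $\Omega^+$, and Hopf's lemma gives \eqref{signs}. At an interior zero of $v$ on $\SS^+$ we would have $\pa_nv=0$ by \eqref{robin}, contrary to Hopf's lemma. If $\kappa=0$ at an end of $\SS^+$, then $\nabla v=0$ there. Also $v_{XX}=v_{YY}=0$ by oddness, and $v_{XY}=0$ by differentiating \eqref{robin} along $\SS$. This contradicts Serrin's corner lemma \cite{Se}. Finally, integrate the inequality $|\nabla\varphi|^2\ge\nabla v\cdot\nabla(\varphi^2/(v+\ep))$ by parts and let $\ep\to0$ to get \eqref{stable}.
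\end{proof}

A neck must carry the weight of the fluid above it, and so it cannot be too thin.

\begin{lemma}\label{lem:neck}
Consider monotone waves with $\ga\ge0$ for which $\ga$, $a$, $H$ and $1/g$ are bounded. There are $c,c'>0$ such that, if $\SS_Y$ is the part of $\SS^+$ above the height $Y\in(h,H)$, then
\[
W(Y)\ge c\int_{\SS_Y}q\,ds\ge c'(H-Y)^{3/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{grad}, $\nabla\Psi$ and $\Psi$ are bounded, and hence so is $P$ above the height $h$. Let $D$ be the part of $\Omega^+$ above the height $Y$. Integrating \eqref{euler} and \eqref{stream} over $D$ gives
\[
g|D|=\int_0^{W}(P+v^2)\,dX\le CW,\qquad \int_{\SS_Y}q\,ds=\ga|D|-\int_0^Wu\,dX\le CW .
\]
The last assertion follows from $q(Y')^2\ge2g(H-Y')$.
\end{proof}

\subsection{Conformal variables}

There is a unique $d>0$, the \emph{conformal depth}, for which $\Omega$ is the image of the strip $-d<y<0$ under a conformal map $z=\xi+i\eta$ of $\zeta=x+iy$ that takes the bottom to the bed and satisfies $z(\zeta+L)=z(\zeta)+L$; see \cite{CSV1}. We abbreviate $\eta(x,0)$ to $\eta(x)$. Its mean $[\eta]$ equals $d$, so $h\le d\le H$. For monotone waves we take $x=0$ and $x=\ell$ to correspond to the crest and trough lines. Then $z'$ is real and positive on those lines and on the bottom.

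If $\Theta$ is periodic and harmonic in the strip and equals a constant $\Theta_0$ on the bottom, then on the top
\[
\Theta_y(x)=\frac{\Theta(x)-\Theta_0}{d}-\mathrm{p.v.}\!\int_\R K(s)\big(\Theta(x+s)-\Theta(x)\big)ds,\qquad K(s)=\frac{\pi}{4d^2\sinh^2\frac{\pi s}{2d}}\le\frac1{\pi s^2}.
\]
Fix $x$, and put $\tilde Y=Y-\eta(x)$ and $t=\eta(x+s)-\eta(x)$. We apply the formula to the three harmonic functions
\[
Y,\qquad \Psi+\tfrac12\ga\tilde Y^2,\qquad \Phi+\ga\tilde Y\Psi+\tfrac12g\tilde Y^2+\tfrac16\ga^2\tilde Y^3 ,
\]
composed with $z$. On the top $(\Psi\circ z)_y=-q|z'|$ and $(\Phi\circ z)_y=q^2\eta_y$. We obtain the following version of the equations of \cite{CSV1}:
\begin{align}
\eta_y&=\frac\eta d-\mathrm{p.v.}\!\int Kt\,ds,\label{c1}\\
q|z'|&=\frac1d\Big(\mu+\frac\ga2\eta^2\Big)+\frac\ga2\int Kt^2\,ds,\label{c2}\\
q^2\eta_y&=\frac1d\Big(F+\ga\mu\eta-\frac g2\eta^2+\frac{\ga^2}6\eta^3\Big)-\int K\Big(\frac g2t^2+\frac{\ga^2}6t^3\Big)ds.\label{c3}
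\end{align}
At the trough $t\ge0$, so $|z'|=\eta_y\le h/d$. Therefore
\begin{equation}\label{mu}
\mu+\tfrac12\ga h^2\le ah\qquad\text{if }\ga\ge0 .
\end{equation}

\begin{lemma}\label{lem:reg}
Consider a family of monotone waves of a fixed period, with $\ga\ge0$, for which $\ga$, $g$, $\sA$, $1/d$ and $1/b$ are bounded. Assume that for each $\ep>0$ the width $W(Y)$ is bounded away from zero for $h<Y\le H-\ep$, uniformly in the family. Then $z'(\cdot,0)$ is bounded in $C^\nu$ for every $\nu<1$. If $a$ and $d$ are also bounded, it is bounded in $C^{1,\nu}$.
\end{lemma}

\begin{proof}
We first show that the profiles $\eta$ are equicontinuous at each $x_0\in[0,\ell]$, and hence uniformly. Fix $r_0>0$ less than $\ell$, less than all the depths $d$ and, if $0<x_0<\ell$, less than $x_0$ and $\ell-x_0$. By the maximum principle $\eta(x,y)\ge h(y+d)/d\ge h+y$. So the half-disk of radius $r_0$ about $x_0$ has an image of area at most $L(\sA+r_0)$. Let $\lambda(r)$ be the length of the image of the semicircle of radius $r$. By Cauchy--Schwarz,
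\[
\int_0^{r_0}\lambda(r)^2\,\frac{dr}r\le\pi L(\sA+r_0).
\]
Thus for any $\delta<r_0$ there is $r\in(\delta,r_0)$ with $\lambda(r)^2\le C/\log(r_0/\delta)$. If $0<x_0<\ell$, then $\eta(x_0-r)-\eta(x_0+r)\le\lambda(r)$. If $x_0=\ell$, then $\eta(\ell-r)-h\le\lambda(r)$, because the image of the semicircle crosses the trough line. If $x_0=0$, then $2W(\eta(r))\le\lambda(r)$, which by hypothesis makes $H-\eta(r)$ small. Since $\eta$ is even and decreases on $[0,\ell]$, equicontinuity follows.

Let $N=\max|z'(\cdot,0)|$, and let $\omega$ be the largest oscillation of $\eta$ on an interval of length $\delta$. Then
\[
\int Kt^2\,ds\le\frac1\pi\int_\R\min\Big(N^2,\frac{\omega^2}{s^2}\Big)ds+\frac{2\sA^2}{\pi\delta}=\frac{4N\omega}\pi+\frac{2\sA^2}{\pi\delta}.
\]
By \eqref{mu}, the first term on the right of \eqref{c2} is at most $a+C$. Hence $bN\le a+C+CN\omega+C/\delta$. Since $a/b$ and $1/b$ are bounded, a small fixed $\delta$ yields $N\le C$.

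Now \eqref{c2} gives $|\mu+\frac12\ga\eta^2|\le Cad$, so the first term on the right of \eqref{c3} has Lipschitz constant at most $Ca$. When $x$ changes by $\delta<1$, the integral in \eqref{c3} changes by at most
\[
C\int_\R\min(|s|,1)\min(|s|,\delta)\,s^{-2}ds\le C\delta(1+|\log\delta|).
\]
Dividing by $q^2$, we find that $\eta_y$ is bounded in $C^\nu$. The function $z'=\eta_y+i\eta_x$ is real on the bottom, and harmonic conjugation in the strip is bounded on $C^\nu$, uniformly for $d$ away from zero. So $z'$ is bounded in $C^\nu$.

If $a$ and $d$ are bounded, then so are $\mu$ and $F$, by \eqref{c2} and \eqref{c3}. Writing $\psi=\Psi\circ z$, we have
\[
\Delta\psi=-\ga|z'|^2,\qquad\Delta(\Phi\circ z)=-g|z'|^2-2\ga\nabla\psi\cdot\nabla\eta ,
\]
with constant boundary values. Schauder estimates bound $\psi$, and then $\Phi\circ z$, in $C^{2,\nu}$. Thus $\eta_y=(\Phi\circ z)_y/q^2$ is bounded in $C^{1,\nu}$, and so is $z'$.
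\end{proof}

Iterating the last step shows that the waves on $\CC$ are smooth.

\section{Arbitrary waves}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume $\sA>0$. Multiply $\Delta\Psi=-\ga$ by $(Y-h)_+$ and integrate over one period. Since $\Psi=0$ on $\SS$, the result is
\begin{equation}\label{green}
\int_\SS(Y-h)\,q\,ds=\int_0^L\Psi(X,h)\,dX+\ga\iint_\Omega(Y-h)_+ .
\end{equation}
The line $Y=h$ lies in $\overline\Omega$ and meets $\SS$ in every period, and $|\Psi_X|\le a$ by \eqref{grad}. So the first term on the right is at most $aL^2/4$. The second is at most $\ga_+L\sA^2/2$.

In each period $\SS$ climbs from $h$ to $H$ and comes back down. Moreover $q(h+t)^2=a^2-2gt\ge a^2(1-t/\sA)$. The left side of \eqref{green} is therefore at least
\[
2a\int_0^\sA t\sqrt{1-t/\sA}\,dt=\tfrac8{15}a\sA^2 .
\]
With $c=\sqrt{15/32}\,L$, we have shown that $a(1-c^2/\sA^2)\le\frac{15}{16}\ga_+L$. If $\sA\le c$, then \eqref{upper} holds. Otherwise we square and use $a^2\ge2g\sA$ to get
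\[
\sA-c\Big(\frac{2c}\sA-\frac{c^3}{\sA^3}\Big)\le\frac{225}{512}\frac{\ga_+^2L^2}g .
\]
The maximum of $2x-x^3$ for $x>0$ is $\frac43\sqrt{2/3}$, and $\frac43\sqrt{2/3}\,c=\frac{\sqrt5}3L$.
\end{proof}

\section{Waves on the bifurcation curve}\label{sec:curve}

In this section $L=2\pi$ and $\ga\ge0$.

\subsection{The Bernoulli constant and shallow water}

\begin{lemma}\label{lem:Q}
If a monotone wave satisfies $\ga^2\sA^2\le6b^2+3g\sA$, then
\begin{equation}\label{Q}
a(a-\ga h)\le gh+\tfrac32g\sA+\tfrac16\ga^2\sA(3h+\sA).
\end{equation}
\end{lemma}

\begin{proof}
Let $I_j$ and $J_j$ be the values of $\int K|t|^jds$ at the crest and at the trough. Then $I_{j+1}\le\sA I_j$ and $J_{j+1}\le\sA J_j$. By \eqref{c1} and \eqref{c3},
\begin{align*}
F&=b^2H-\ga\mu H+\tfrac12gH^2-\tfrac16\ga^2H^3+d\big(b^2I_1+\tfrac12gI_2-\tfrac16\ga^2I_3\big),\\
F&=a^2h-\ga\mu h+\tfrac12gh^2-\tfrac16\ga^2h^3-d\big(a^2J_1-\tfrac12gJ_2-\tfrac16\ga^2J_3\big).
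\end{align*}
The hypothesis and the relation $a^2=b^2+2g\sA$ make both expressions in parentheses nonnegative. Subtracting and dividing by $\sA$, we get
\[
a^2-\ga\mu\le gh+\tfrac32g\sA+\tfrac16\ga^2(3h^2+3h\sA+\sA^2).
\]
Now use \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(i) and (ii)]
By Theorem~\ref{thm:upper}, $\sA$ and $H\le d+\sA$ are bounded on $\CC$. Each wave satisfies either \eqref{Q} or $a^2=b^2+2g\sA\le\frac16\ga^2\sA^2+2g\sA$. So $a$ and $Q=a^2+2gh$ are bounded, and then $m$ is bounded by \eqref{grad}. Suppose (A1) holds and $b_s$ stays away from zero along a sequence $s\to\infty$. Lemmas~\ref{lem:neck} and~\ref{lem:reg} bound $\eta_s$ in $C^{2,\alpha}$ along that sequence, contradicting (A1). This proves (i).

For (ii), since $\CC$ is connected and starts with $\sA=0$, it is enough to exclude $\sA=4d$. In that case $\ga^2\sA\le g/4$, so Lemma~\ref{lem:Q} applies. Also $a\ge\sqrt{8gd}$ and $\ga h\le\frac14\sqrt{gd}$. Thus \eqref{Q} gives $8-1/\sqrt2\le7+\frac7{24}$, which is false.
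\end{proof}

\subsection{Large vorticity}\label{sec:large}

We rescale time so that $\ga=1$, which replaces $g$ by $g/\ga^2$. Let $d\ge d_0$, where we may assume $d_0\le1$. The next lemma says that for small $g$ the surface cannot become as curved as a rigidly rotating disk with the same boundary speed.

\begin{lemma}\label{lem:P}
There are $g_1,c>0$, depending only on $d_0$, with the following property. If $g\le g_1$ and a monotone wave satisfies $q\kappa\le\frac12$ on $\SS$, then $\sA<2\pi$, $b\ge c$, and $q\kappa<\frac12$ on $\SS$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(iii)]
The set of $s\in[0,s^*)$ for which $q\kappa\le\frac12$ on $\SS$ is closed and contains $0$. It is open by the lemma, because $\kappa=0$ at $s=0$ and the inequality is strict for $s>0$. So it is all of $[0,s^*)$. Hence $\sA<2\pi$ and $b\ge c$ for $s>0$, and by (i) the curve ends in a touching wave.
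\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:P}]
Consider the periodic holomorphic function
\[
E(\zeta)=\big(w'(z(\zeta))+\tfrac i2\big)z'(\zeta)^2 .
\]
On the bottom and on $x=0$ we have $\Im E=(\frac12-v_X)z'^2$, and $v_X=0$ on the bed. On the top $z'=|z'|e^{-i\theta}$ and $w=Y-qe^{i\theta}$. Differentiating $w$ along $\SS$ gives
\begin{equation}\label{E}
\Re E=\frac{g|z'|\eta_x}q,\qquad\Im E=\big(\tfrac12-q\kappa\big)|z'|^2\qquad\text{on }y=0 .
\end{equation}

\emph{Step 1: the amplitude.} By hypothesis $\Im E\ge0$ on both edges of the strip, hence inside. So $f(Y)=\Psi(0,Y)$ satisfies $f''=v_X-1\le-\frac12$. We have $f(H)=0$ and $f'(H)=-b$, while $f(h)>0$ because $v>0$ in $\Omega^+$. Therefore $\sA<2R$, where $R=2b$.

Since $\kappa\le1/R$, we have $\cos\theta\ge1-t/R$ at the height $H-t$. Integrating $\frac d{dt}W(H-t)=\cot\theta$ gives
\begin{equation}\label{disk}
W(H-t)\ge\sqrt{t(2R-t)},\qquad0<t\le\sA .
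\end{equation}
If $\sA\le R$, the choice $t=\sA$ gives $\sA\le\pi$. If $\sA>R$, the choice $t=R$ gives $R<\pi$. In both cases $\sA<2\pi$.

\emph{Step 2: the speed.} Suppose $a\le d_0/8$, and put $\delta=d_0/2$. Then $\sA<\delta$ and $h>\delta$. Use \eqref{stable} with
\[
\varphi=\sin X\,\min\{1,(Y-h+\delta)_+/\delta\},
\]
whose Dirichlet integral is at most $C(d_0)$. Since $\sigma\ge1/(2q)+g\cos\theta/q^2$, we get
\[
\frac\pi{4a}+g\int_{\SS^+}\frac{\sin^2X}{q^2}\,dX\le C(d_0).
\]
The integral is nonnegative, by Green's formula on $\Omega^+\cap\{Y>h\}$, because $q^{-2}$ increases with $Y$. So in all cases $a\ge c(d_0)$. Now $\sA<4b$ implies $a\le b+4g$, and so $b\ge c(d_0)/2$ for small $g$.

\emph{Step 3: the width.} Fix $\ep>0$. Let $h<Y_0\le H-\ep$ and $t_0=H-Y_0$. We show that $\lambda=W(Y_0)$ cannot be smaller than a constant depending on $\ep$ and $d_0$. Suppose it is small. By \eqref{disk},
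\[
Y_0-h<2R-t_0\le\lambda^2/\ep .
\]
In particular $t_0>R$, so that $R<\pi$ and $a$ is bounded. We have $f(Y_0)\le a\lambda$ by \eqref{grad}, and $0=f(H)\le f(Y_0)+f'(Y_0)t_0-t_0^2/4$. Hence $f'(Y_0)>0$. As $f$ is concave and $\Psi_X<0$, it follows that $\Psi\le a\lambda$ in $\Omega^+\cap\{Y\le Y_0\}$.

The function $-y/d$, viewed on $\Omega^+$, has Dirichlet integral $\pi/d$. It goes from $1$ to $0$ along a vertical segment of length at most $Y_0$ above each point of the bed with $X>\lambda$. So $\pi/d\ge(\pi-\lambda)/Y_0$, and therefore $h\ge d_0/2$.

Let $\delta=\min(d_0/2,b)$ and $\delta'=\delta+\lambda^2/\ep$. Multiply $\Delta\Psi=-1$ by $Y-h+\delta$ and integrate over $\Omega^+\cap\{h-\delta<Y<Y_0\}$. Using \eqref{grad} on the top segment, we find
\[
-\pi a\lambda\le\int_0^\lambda\Psi(X,Y_0)\,dX-\int_0^\pi\Psi(X,h-\delta)\,dX\le-\delta b(\pi-\lambda)+\delta'\lambda(a+\sA)+\frac\pi2\delta'^2 .
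\]
For small $\lambda$ this is impossible, since $\delta\le b$ and $\delta$ is bounded below.

\emph{Step 4: strict inequality.} By Steps 1--3, Lemma~\ref{lem:reg} applies with constants depending only on $d_0$. By \eqref{E}, $\|\Re E(\cdot,0)\|_{C^{1/2}}\le Cg$. Let $E_1$ be the periodic holomorphic function that is real on the bottom and has the same real part as $E$ on the top. Then $|E_1|\le Cg$. The harmonic function $\Im(E-E_1)$ has zero normal derivative on the top and equals $\frac12z'^2$ on the bottom. So it is everywhere at least the minimum of $\frac12z'^2$ on the bottom.

The positive harmonic function $\eta$ has mean $d/2$ on the line $y=-d/2$. By Harnack's inequality $\eta\ge cd$ on that line, with $c=c(d_0)$. Comparison with a linear function gives $z'=\eta_y\ge2c$ on the bottom. Thus $\Im E\ge2c^2-Cg>0$ for small $g$, and \eqref{E} gives $q\kappa<\frac12$.
\end{proof}

\section{Tall waves}\label{sec:tall}

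Throughout this section $\ga=1$. We call a monotone wave \emph{admissible} if $\mu>0$ and $b\ge a/2$. The key is that, for a long enough period, an admissible wave can neither touch itself nor reach the bed, and that the required period does not depend on $g$.

\begin{proposition}\label{prop:apriori}
There are absolute constants $\ell_0\ge10$ and $g_0>0$ such that every admissible wave with $a=1$, $\ell\ge\ell_0$ and $g\le g_0$ has the following properties.
\begin{enumerate}
\item[(i)] $h<2$.
\item[(ii)] There is a point of $\SS^+$ before which $X\le\ell-1$ and after which $\cos\theta\ge\frac12$.
\item[(iii)] $\mu\ge cg^5$, where $c>0$ depends only on an upper bound for $\ell$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from the proposition.

\subsection{Continuation in the depth}

\begin{proof}[Proof of Theorem~\ref{thm:tall}]
Fix $\ell=2\ell_0$, $k=\pi/\ell$, $g\le g_0$ and $0<\alpha<1$. Let $\mathcal X$ be the space of even, $2\ell$-periodic $C^{1,\alpha}$ functions with mean zero. Given $d>0$ and $r\in\mathcal X$, let $\Lambda$ be the periodic holomorphic function on the strip that is real on the bottom and has real part $r$ on the top. Define $z=\xi+i\eta$ by $z(-id)=0$ and $z'=e^\Lambda/[e^\Lambda]$, the mean being taken along the bottom. Let $\psi_0$ be the periodic solution of $\Delta\psi_0=-|z'|^2$ that vanishes on both edges. On the top put
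\[
\tau=-\pa_y\psi_0,\qquad Q=1+g\big(\eta(0)+\eta(\ell)\big),\qquad q=\sqrt{Q-2g\eta},\qquad\mu=d\big([q|z'|]-[\tau]\big).
\]
On the open set $\OO$ of pairs $(d,r)$ for which $Q-2g\eta>0$ and $\mu/d+\tau>0$, define
\[
\TT(d,r)=\varrho-[\varrho],\qquad\varrho=\log\frac{\mu/d+\tau}q .
\]
By Schauder theory, after rescaling to a fixed strip, $\TT$ is a $C^1$ map into $C^{2,\alpha}$. So it is locally compact as a map into $\mathcal X$. It commutes with translation by $\ell$.

If $r=\TT(d,r)$, then $r$ is smooth and $q|z'|$ is a constant multiple of $\mu/d+\tau$. Taking means shows that the constant is $1$. So if $z$ is injective on the closed strip, $\Psi=(\psi_0-\mu y/d)\circ z^{-1}$ solves \eqref{stream}. A monotone wave obtained in this way has $a^2+b^2=2$, so $1\le a\le\sqrt2$. If it is admissible, Proposition~\ref{prop:apriori} applies to it after all lengths are divided by $a$.

For every $d$ we have $\TT(d,0)=0$, with $q=1$ and $\mu=d-d^2/2$. The computation leading to \eqref{c2} gives $\tau=\eta^2/2d+\frac12\int Kt^2ds$. So at $r=0$ the first variations of $\tau$ and $\eta$ coincide, and
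\[
D_r\TT(d,0)\cos jkx=(1+g)\frac{\tanh jkd}{jk}\cos jkx,\qquad j\ge1 .
\]
These eigenvalues are strictly decreasing in $j$ and strictly increasing in $d$. The first one crosses $1$ at a unique $d_*$. Since $k<\frac12$, we have $d_*<2$, and so $\mu>0$ at $(d_*,0)$.

Let $\Sigma$ be the closure in $\OO$ of the set of fixed points with $r\ne0$. Because a simple eigenvalue crosses $1$, Rabinowitz's theorem (\cite{Ra}; see also \cite[Section II.3]{Ki}) says that the component of $(d_*,0)$ in $\Sigma$ either is not compact or contains a point $(d,0)$ with $d\ne d_*$.

Let $\GG$ be the set of fixed points that give admissible waves with crest at $x=0$, and let $\GG'$ be its translate by $\ell$. Suppose that $b>a/2$ throughout $\GG$. We show that $\mathcal K=\GG\cup\GG'\cup\{(d_*,0)\}$ is relatively open in $\Sigma$ and compact. It then contains the component above, which contradicts Rabinowitz's theorem.

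\emph{Openness.} By Lemma~\ref{lem:nodal}, each element of $\GG$ satisfies, on the top,
\[
0<\theta<\pi\ \text{ and }\ 0<\xi<\ell\ \text{ on }(0,\ell),\qquad\theta_x(0)>0>\theta_x(\ell),\qquad\mu>0,\qquad b>a/2 ,
\]
where $\theta=-\Im\Lambda$. Together these conditions are open in $\OO$. They imply that $z$ maps the boundary of $(0,\ell)\times(-d,0)$ onto a Jordan curve, so that $z$ is injective.

If nontrivial fixed points converge to a point $(d,0)$, then by compactness a subsequence of $r/\|r\|$ converges in $\mathcal X$ to an eigenfunction of $D_r\TT(d,0)$ with eigenvalue $1$. For $d=d_*$ this is a multiple of $\cos kx$, and $\theta/\|r\|$ converges in $C^1$ to a nonzero multiple of $\sin kx$. So nontrivial fixed points near $(d_*,0)$ lie in $\GG\cup\GG'$. No other trivial point near $(d_*,0)$ belongs to $\Sigma$, since $1$ is not an eigenvalue there.

\emph{Compactness.} Here the constants may depend on $g$. On $\GG$ we have $\sA\le1/g$ and $b\ge\frac12$. By Proposition~\ref{prop:apriori} and \eqref{mu}, both $\mu$ and $h$ are bounded above and away from zero, and hence so is $d$. Lemmas~\ref{lem:neck} and~\ref{lem:reg} bound $z'$ in $C^{1,\nu}$ with $\nu>\alpha$. By \eqref{c2}, $q|z'|\ge\mu/d\ge c$. Therefore every sequence in $\GG$ has a subsequence converging to a fixed point $(d,r)\in\OO$.

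The limit has $0\le\theta\le\pi$, $\mu>0$ and $b\ge a/2$. On $\SS^+$, Lemma~\ref{lem:neck} gives $X\ge cs$, where $s$ is the arclength from the crest. Proposition~\ref{prop:apriori}(ii) gives $\ell-X\ge\min(1,s'/2)$, where $s'$ is the arclength to the trough. Both bounds pass to the limit, which is therefore a wave with a simple surface. If $r\ne0$, it belongs to $\GG$ by Lemma~\ref{lem:nodal}. If $r=0$, the limiting eigenfunction is a multiple of some $\cos jkx$, and the sign of $\theta$ forces $j=1$ and $d=d_*$. Thus $\mathcal K$ is compact.

This contradiction shows that some wave in $\GG$ has $b=a/2$. For it $a^2-b^2=\frac65$, that is, $\sA=3/(5g)$.

Finally, given general $\ga$, $g$ and $L$, measure time in units of $1/\ga$ and length in units of $L/L_0$, where $L_0=4\ell_0$. Gravity becomes $gL_0/(\ga^2L)$. The theorem follows with $C_0=L_0/g_0$ and $c_0=3/(5L_0^2)$.
\end{proof}

\subsection{A priori estimates}

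It remains to prove Proposition~\ref{prop:apriori}. We consider an admissible wave with $a=1$ and $g\le\frac18$, so that $\frac12\le q\le1$ on $\SS$. Integrating \eqref{signs} twice along the trough line gives
\begin{equation}\label{muh}
0<\mu<h-\tfrac12h^2 .
\end{equation}
Hence $\mu<\frac12$ and $h_-<h<h_+<2$, where $h_\pm=1\pm\sqrt{1-2\mu}$. This proves (i). Note that $h_-h_+=2\mu$, so $\mu\le h_-\le2\mu$.

\begin{lemma}\label{lem:basic}
We have $0<\Psi\le36$ and $|\nabla\Psi|\le38$ in $\Omega$. Moreover $\kappa\le M/\mu$ on $\SS$, with an absolute constant $M\ge1$.
\end{lemma}

\begin{proof}
Since $\Psi$ is superharmonic, it is positive. By \eqref{grad}, $|\Psi_X|\le1$ and $\Psi_Y\ge-1$. Starting from a point $(X_0,Y_0)$ where $\Psi=p>0$, and moving first horizontally and then upward, we see that
\begin{equation}\label{triangle}
\{Y>Y_0,\ |X-X_0|+Y-Y_0<p\}\subset\Omega .
\end{equation}
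This triangle contains a disk of radius $p/3$, at whose center $\Psi\ge\frac14(p/3)^2$. Taking $p=\max\Psi$ gives $p\le36$.

Comparison with $\mu+37Y-\frac12Y^2$ in $\Omega\cap\{Y<1\}$ gives $u\le37$ on the bed, and hence in $\Omega$. So $|\nabla\Psi|\le38$.

The function $\frac12(|\nabla\Psi|^2-q^2)-800\Psi/\mu$ is subharmonic, vanishes on $\SS$ and is negative on the bed. Its normal derivative on $\SS$ is therefore nonnegative. By \eqref{robin} that derivative equals $\sigma q^2+800q/\mu$. Thus $\sigma\ge-1600/\mu$, and the bound on $\kappa$ follows.
\end{proof}

For $0\le X\le\ell$, let $T(X)$ be the height at which $\SS^+$, starting from the crest, first reaches the abscissa $X$. It is the greatest height of the fluid above $X$, and it is nonincreasing.

\begin{lemma}\label{lem:far}
For each $\delta\in(0,\frac14]$ there is $R_2(\delta)$ such that, if $g\le\delta/16$ and $\ell\ge2R_2$, then
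\[
T(R_2)\le h_-+8\delta\mu .
\]
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants. We have $\sigma\ge1-4g-\theta_s$ and $0\le\theta\le\pi$. Integrating by parts in \eqref{stable}, we get
\begin{equation}\label{stable2}
(1-4g)\int_{\SS^+}\varphi^2ds\le\iint_{\Omega^+}|\nabla\varphi|^2+\pi\int_{\SS^+}|(\varphi^2)_s|\,ds .
\end{equation}
If $U$ is a disk or a vertical strip, integrating $\Delta\Psi=-1$ over $\Omega\cap U$ gives
\begin{equation}\label{length}
\tfrac12\operatorname{length}(\SS\cap U)\le|\Omega\cap U|+38\operatorname{length}\big(\pa(\Omega\cap U)\setminus\SS\big).
\end{equation}

\emph{Step 1: $T$ is bounded away from the crest.} Suppose that a disk of radius $R\ge1$, centered at a point $p\in\SS^+$, lies in $(0,\ell)\times(0,\infty)$. Take $\varphi=(1-\operatorname{dist}(\cdot,p)/R)_+$, whose Dirichlet integral is at most $\pi$. By \eqref{length}, the length of $\SS$ in the disk is at most $CR^2$. On it,
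\[
\pi|(\varphi^2)_s|\le\tfrac14\varphi^2+4\pi^2/R^2 .
\]
So \eqref{stable2} gives $\int_{\SS^+}\varphi^2ds\le C$. But this integral is at least $R/8$, because $\SS^+$ must leave the concentric disk of radius $R/2$. Hence $R<R_0$ for an absolute constant $R_0$. If $\ell\ge2R_0$, it follows that $T(X)\le T(R_0)\le R_0$ for $X\ge R_0$.

\emph{Step 2: $T$ falls to $1+\delta$.} Suppose that $T>1+\delta$ on $(R_0,R_0+2R)\subset(0,\ell)$, where $R\ge1$. Take
\[
\varphi=\big(1-|X-R_0-R|/R\big)_+\min(Y,1+\delta).
\]
Then
\[
\int_{\SS^+}\varphi^2ds\ge\tfrac23(1+\delta)^2R,\qquad\iint_{\Omega^+}|\nabla\varphi|^2\le\tfrac23(1+\delta)R+C .
\]
By Step 1 and \eqref{length}, the length of $\SS$ above this interval is at most $CR$. Since $Y$ is monotone along $\SS^+$, the last term of \eqref{stable2} is at most $C$. Now $(1-4g)(1+\delta)-1\ge\delta/2$, and so $\delta R\le C$. Thus $T(R_1)\le1+\delta$ for some $R_1=R_1(\delta)\ge R_0$, provided $\ell>R_1$.

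\emph{Step 3: $T$ falls almost to $h_-$.} Put $R_2=R_1+6/\delta^2$. If $h_+<1+2\delta$, then $h_->1-2\delta$ and $\mu>\frac38$. So $T(R_2)-h_-<3\delta\le8\delta\mu$, as required.

Assume then that $h_+\ge1+2\delta$ and, for a contradiction, that $T(R_2)>h_-+8\delta\mu$. Since $\mu\ge h_-/2$, we have $T-h_-\ge2\delta T$ on $(R_1,R_2)$. Let $V(X)=\int Yv\,dY$, the integral being over the whole vertical section of $\Omega$ at $X$. Then $0\le V\le T^2/2$. For almost all $X_1<X_2$ in $(R_1,R_2)$, Green's formula for $\Psi$ and $Y$ between these two abscissas gives
\[
V(X_1)-V(X_2)=\int_\SS Yq\,ds-\iint_\Omega Y-\mu(X_2-X_1)\ge\int_{X_1}^{X_2}\big(q(T)T-\tfrac12T^2-\mu\big)dX .
\]
Since $1-q(T)\le2g(T-h_-)$ and $T\le1+\delta$, the last integrand is at least
\[
(T-h_-)\big(\tfrac12(h_+-T)-2gT\big)\ge\tfrac14\delta(T-h_-)\ge\tfrac12\delta^2T .
\]
So $J(X)=\int_X^{R_2}T$ satisfies $T^2\ge\delta^2J$, that is, $-J'\ge\delta\sqrt J$ almost everywhere. Hence
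\[
\tfrac14\delta^2(R_2-R_1)^2\le J(R_1)\le\tfrac54(R_2-R_1),
\]
contrary to the choice of $R_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}(ii)]
Take $\delta=1/(40M)$, $g_0=\delta/16$ and $\ell_0=2R_2(\delta)$. After $\SS^+$ first reaches $X=R_2$, its total remaining descent $\int\sin\theta\,ds$ is less than $8\delta\mu<1$, by Lemma~\ref{lem:far}. Between that point and the point where it first reaches $X=R_2+1$, we have $\int\cos\theta\,ds=1$. So somewhere in between $\cos\theta>\sin\theta$, and there $\cos\theta>0.7$. By Lemma~\ref{lem:basic},
\[
-(\cos\theta)_s=\kappa\sin\theta\le(M/\mu)\sin\theta .
\]
From that point on, therefore, $\cos\theta\ge0.7-8\delta M=\frac12$. Before it, $X\le R_2+1\le\ell-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}(iii)]
The idea is that a very thin layer cannot support the weight of the wave. Constants now depend on an upper bound for $\ell$. Lemma~\ref{lem:far} gives $h\le4\mu$, so it suffices to prove $g\le Ch^{1/5}$ when $h$ is small.

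\emph{Step 1: the weight.} By \eqref{signs}, $\Psi(0,H-t)>bt-\frac12t^2$ for $0<t\le H$. If $H<\frac12$, then taking $t=H$ and using \eqref{muh} gives
\[
q(H)H-\tfrac12H^2<\mu<q(h)h-\tfrac12h^2 .
\]
This is impossible, because $q(Y)Y-\frac12Y^2$ increases on $[h,\frac12]$ for $g\le g_0$. So $H\ge\frac12$ and $\Psi(0,H-\frac12)>\frac18$. By \eqref{triangle}, $|\Omega^+|\ge\frac1{128}$. Integrating the second equation of \eqref{euler} over $\Omega^+$, we obtain
\begin{equation}\label{weight}
\frac g{128}\le\int_0^\ell P(X,0)\,dX\le\frac12\int_0^\ell\big(1-u(X,0)^2\big)dX+gh\ell .
\end{equation}
Set $\rho=h^{1/5}$ and $r=h^{3/5}$, so that $h<r<\rho/4$ and $\rho<\frac12$. Let $X_*=W(Y_*)$ be the minimum of $W$ on $[h,\rho]$. The rectangle $(0,X_*)\times(0,\rho)$ lies in $\Omega$.

\emph{Step 2: the bed to the right of $X_*$.} Integrate $\Delta\Psi=-1$ over $\Omega^+\cap\{X>X_*,\ Y<Y_*\}$. This region has area at most $\ell\rho$. The flux through its left side is at most $\rho$. Its free boundary has length at least $\ell-X_*$, and $q\ge1-2g\rho$ there. Hence $\int_{X_*}^\ell(1+u(X,0))\,dX\le C\rho$. Since $u\ge-1$, we have $1-u^2\le2(1+u)$. So this interval contributes at most $C\rho$ to \eqref{weight}.

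\emph{Step 3: the bed to the left of $X_*$.} The part of the bed within distance $\rho$ of $X_*$ contributes at most $\rho$. We may thus assume $X_0=X_*-\rho>0$. As $u$ decreases along the bed, it suffices to prove
\begin{equation}\label{ubed}
u(X_0,0)\ge1-Ch^{1/5}.
\end{equation}
Assume $u(X_0,0)<1$. Put $X_1=X_0+\rho/2$ and $u_1=u(X_1,0)<u(X_0,0)$. We have $u\le1$ on $\SS$ and, by \eqref{signs}, on the bed to the right of $X_0$ and on the trough line. The maximum principle in $\Omega^+\cap\{X>X_0,\ Y<\rho\}$ gives
\[
u\le1+37\Big(\frac Y\rho+\frac2\pi\arg(X-X_0+iY)\Big).
\]
So $u\le1+Cr/\rho$ on the horizontal segment from $(X_1,r)$ to $\SS^+$. On this segment $\Phi_X=-uv$, $\Psi_X=-v$ and $v\ge0$, and both $\Phi$ and $\Psi$ vanish at its right end. Therefore
\begin{equation}\label{PhiPsi}
\Phi(X_1,r)\le(1+Cr/\rho)\,\Psi(X_1,r).
\end{equation}

The bounded holomorphic function $w$ reflects across the bed, so $|w'|\le C/\rho$ on $\{X_1\}\times[0,r]$. On this segment $u=u_1+O(r/\rho)$ and
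\[
\Phi_Y=\tfrac12(q^2+u^2-v^2)-\Psi=\tfrac12(1+u_1^2)+O(r/\rho).
\]
Also $\mu<h$, and $F=\int_0^h(P+u^2)(\ell,Y)\,dY=O(h)$. Thus
\[
\Phi(X_1,r)=\tfrac12(1+u_1^2)r+O(h+r^2/\rho),\qquad\Psi(X_1,r)=u_1r+O(h+r^2/\rho).
\]
Substituting in \eqref{PhiPsi} gives $(1-u_1)^2\le C(h/r+r/\rho)=2Ch^{2/5}$, which proves \eqref{ubed}.

By Steps 2 and 3, the right side of \eqref{weight} is at most $Ch^{1/5}$. This completes the proof of the proposition, and with it the proof of Theorem~\ref{thm:tall}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CH} M.~Cadiot and S.~V.~Haziot, \emph{Global bifurcation and the constructive existence of overhanging periodic steady water waves}, arXiv:2607.13567.
\bibitem{CJK} L.~Caffarelli, D.~Jerison and C.~Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004), 83--97.
\bibitem{CSV1} A.~Constantin, W.~Strauss and E.~Varvaruca, \emph{Global bifurcation of steady gravity water waves with critical layers}, Acta Math. 217 (2016), 195--262.
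\bibitem{CSV2} A.~Constantin, W.~Strauss and E.~Varvaruca, \emph{Large-amplitude steady downstream water waves}, Comm. Math. Phys. 387 (2021), 237--266.
\bibitem{DPMW} J.~D\'avila, M.~del Pino, M.~Musso and M.~H.~Wheeler, \emph{Overhanging solitary water waves}, arXiv:2409.01182.
\bibitem{DH} S.~A.~Dyachenko and V.~M.~Hur, \emph{Stokes waves with constant vorticity: folds, gaps and fluid bubbles}, J. Fluid Mech. 878 (2019), 502--521.
\bibitem{HS} S.~V.~Haziot and W.~A.~Strauss, \emph{Amplitude bounds of steady rotational water waves}, SIAM J. Math. Anal. 58 (2026), 1812--1830. Constants are quoted from arXiv:2405.06529.
\bibitem{HW} V.~M.~Hur and M.~H.~Wheeler, \emph{Overhanging and touching waves in constant vorticity flows}, arXiv:2107.14014.
\bibitem{Ki} H.~Kielh\"ofer, \emph{Bifurcation Theory}, 2nd ed., Springer, 2012.
\bibitem{KLW} V.~Kozlov, E.~Lokharu and M.~H.~Wheeler, \emph{Nonexistence of subcritical solitary waves}, Arch. Ration. Mech. Anal. 241 (2021), 535--552.
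\bibitem{LWW} E.~Lokharu, E.~Wahl\'en and J.~Weber, \emph{On the amplitude of steady water waves with positive constant vorticity}, arXiv:2209.04641.
\bibitem{LW} E.~Lokharu and M.~H.~Wheeler, \emph{On the vorticity threshold for steady water waves}, arXiv:2404.04523.
\bibitem{Ra} P.~H.~Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.
\bibitem{Se} J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Ration. Mech. Anal. 43 (1971), 304--318.
\bibitem{WW} E.~Wahl\'en and J.~Weber, \emph{Large-amplitude steady gravity water waves with general vorticity and critical layers}, Duke Math. J. 173 (2024), 2197--2258.
\end{thebibliography}

\end{document}
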